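\documentclass[oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\kbar}{{\bar k}}
\newcommand{\cX}{\mathcal X}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
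\DeclareMathOperator{\Trd}{Trd}

\begin{document}

\title[The pairing of a variety genuinely of $\GL_n$-type]{A direct construction of the pairing attached to an abelian variety genuinely of $\GL_n$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fit\'e, Florit and Guitart proved that the $\lambda$-adic representations of an abelian variety genuinely of $\GL_n$-type and geometrically of the first kind are symplectic or orthogonal, with similitude character a finite order twist of the cyclotomic character. We give a short proof of their theorem. The invariant form is the Weil pairing composed with one matrix, which compares the Rosati involution with transposition. Its non-degeneracy, its sign and its similitude character each follow from a one-line computation. The proof does not use the theorems of Chi and of Banaszak, Gajda and Kraso\'n, and it removes a splitting hypothesis from the determination of the sign.
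\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a number field with absolute Galois group $G_k$, and consider a simple abelian variety $A$ over $k$. Write $H$ for the center of the division algebra $\End^0(A)$, write $t_A$ for its Schur index, and let $\Sigma_A$ be the set of primes of $H$ that split it. The representation $\varrho_\ell$ of $G_k$ on the rational Tate module $V_\ell(A)$ decomposes as
\begin{equation}\label{eq:Vlambda}
V_\ell(A)=\bigoplus_{\lambda\mid\ell}V_\lambda(A),\qquad V_\lambda(A)=V_\ell(A)\otimes_{H\otimes\Q_\ell}H_\lambda .
\end{equation}
When $H$ is totally real and $\lambda\in\Sigma_A$, the irreducible constituent of $V_\lambda(A)$ is symplectic or orthogonal according to the Albert type of $A$, by work of Chi \cite{Chi90} and of Banaszak, Gajda and Kraso\'n \cite{BGK06,BGK10}. Fit\'e, Florit and Guitart \cite{FFG24} extended this to a class of varieties for which $H$ may be a CM field.

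We recall their definitions. An abelian variety is of \emph{$\GL_n$-type} if its endomorphism algebra contains a number field whose degree is $2/n$ times the dimension of the variety. The simple variety $A$ is \emph{genuinely of $\GL_n$-type} if it is of $\GL_n$-type and no simple factor of $A_\kbar$ is of $\GL_m$-type with $m<n$. In that case $A_\kbar$ is isogenous to a power of a simple variety $B$, its \emph{building block}, and $n=2\dim(A)/(t_A[H:\Q])$; see Lemma~\ref{lem:maximal}. One calls $A$ \emph{geometrically of the first kind} if the center $F$ of $\End^0(B)$ is totally real, that is, if $B$ has Albert type $\I$, $\II$ or $\III$. Let $K$ be the field of definition of the endomorphisms of $A_\kbar$, and let $\chi_\ell$ be the $\ell$-adic cyclotomic character.

The aim of this note is to give a short proof of the following result.

\begin{theorem*}
Suppose that $A$ is genuinely of $\GL_n$-type and geometrically of the first kind, with building block $B$. There is a character $\varepsilon\colon\Gal(K/k)\to H^\times$ such that, for every prime $\ell$ and every $\lambda\in\Sigma_A$ above $\ell$, the following hold.
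\begin{enumerate}[i)]
\item There is an absolutely irreducible representation $\varrho_\lambda$ of $G_k$ on an $n$-dimensional $H_\lambda$-vector space $W_\lambda(A)$ such that $V_\lambda(A)\simeq W_\lambda(A)^{\oplus t_A}$. In particular, if all the primes of $H$ above $\ell$ lie in $\Sigma_A$, then
\[
\varrho_\ell\simeq\bigoplus_{\lambda\mid\ell}\Res_{H_\lambda/\Q_\ell}(\varrho_\lambda)^{\oplus t_A}.
\]
\item There is a non-degenerate, $H_\lambda$-bilinear, $G_k$-equivariant pairing
\[
\psi_\lambda\colon W_\lambda(A)\times W_\lambda(A)\to H_\lambda(\varepsilon\chi_\ell).
\]
\item The pairing $\psi_\lambda$ is alternating when $B$ is of type $\I$ or $\II$, and symmetric when $B$ is of type $\III$.
\end{enumerate}
\end{theorem*}

This is the Main Theorem of \cite{FFG24}, with one hypothesis removed: part iii) is proved there only when $\End^0(B)$ splits at the prime of $F$ below $\lambda$.

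The proof in \cite{FFG24} develops a theory of inner twists in order to compare $\varrho_\lambda$ with its complex conjugate. The existence of $\psi_\lambda$ is then deduced from Weil's theorem on Frobenius eigenvalues and the Chebotaryov density theorem. To find the sign, the restriction of $\varrho_\lambda$ to $G_K$ is identified with a representation attached to $B$, to which the theorems of Chi, Banaszak, Gajda and Kraso\'n apply. Those theorems are also the starting point of the work of Florit and Pacetti \cite{FP24} on pairings for $K$-varieties. More recently, Mudigonda \cite{Mud26} has studied a tensor decomposition of the Tate module, due to Fit\'e and Guitart \cite{FG22}, and factored the Weil pairing along it. That work concerns geometrically simple varieties and representations defined up to twist, and it refers to the sources above for the sign.

We instead write the pairing down. The space $W_\lambda(A)$ is the image of an idempotent $p$ defined over $k$. The main observation is that $p$ still has rank one in $\End^0(A_\kbar)\otimes_FH_\lambda$. This algebra is therefore a matrix algebra in which $p$ is a diagonal matrix unit. Its Rosati involution has the form $\varphi\mapsto b\varphi^\top b^{-1}$, and we set
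\[
\psi_\lambda(x,y)=\langle x,by\rangle,
\]
where $\langle\,,\rangle$ is the Weil pairing. The sign of $\psi_\lambda$ is opposite to that of $b$, and $\varepsilon$ appears because $b$ need not be defined over $k$. None of the steps listed in the previous paragraph is needed. The only deep input is Faltings' theorem, which serves only to prove irreducibility.

In \S\ref{sec:endo} we show that $G_k$ acts on $\End^0(A_\kbar)$ through conjugation by elements $\alpha(s)\in H^\times$. These elements go back to Ribet \cite{Rib92} and Pyle \cite{Pyl04} for $n=2$. Both lemmas of that section are in \cite[\S\S2--4]{FFG24}, and we give complete proofs of them.

In \S\ref{sec:rosati} we define $\varepsilon$, which is the nebentype of \cite[\S4]{FFG24}, and compute the sign of $b$ by a standard dimension count (cf.\ \cite[\S2, \S11]{KMRT98}).

In \S\ref{sec:lambda} we construct $W_\lambda(A)$ and prove that $p$ has rank one, and in \S\ref{sec:pairing} we verify the properties of $\psi_\lambda$. Cutting the Tate module by an idempotent and correcting the Weil pairing by an endomorphism is a familiar device. It is used in \cite{Chi90,BGK06,BGK10} for endomorphisms defined over the base field; compare also \cite[\S2]{Mil99}. A classical instance with an endomorphism not defined over the base field is the correction of the Weil pairing of $J_1(N)$ by the Atkin--Lehner involution.

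\textbf{Notation and terminology.} We put $D=\End^0(A)$ and $\cX=\End^0(A_\kbar)$. The group $G_k$ acts on $\cX$ with ring of invariants $D$, and ${}^s\varphi=s\circ\varphi\circ s^{-1}$ on $V_\ell(A)$. A central simple algebra has \emph{degree} $d$ if it has dimension $d^2$ over its center, and $\Trd$ is its reduced trace. The equivariance in ii) means that $\psi_\lambda(sx,sy)=\varepsilon(s)\chi_\ell(s)\psi_\lambda(x,y)$ for all $s\in G_k$.

\section{The endomorphism algebra}\label{sec:endo}

From now on $A$ is genuinely of $\GL_n$-type, and $E\subseteq D$ is a field of degree $2\dim(A)/n$. We use the following fact: in a central simple algebra of degree $d$ over a number field, a commutative semisimple subalgebra has dimension at most $d$, and is its own centralizer if the dimension is $d$. Indeed, over an algebraic closure it is conjugate to an algebra of diagonal $d\times d$ matrices.

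\begin{lemma}\label{lem:maximal}
The variety $A_\kbar$ is isogenous to $B^r$ for a simple variety $B$, and $E$ is its own centralizer in $\cX$. Consequently, the center $F$ of $\cX\simeq\M_r(\End^0(B))$ is contained in $H$, and $2\dim(A)=nt_A[H:\Q]$.
\end{lemma}

\begin{proof}
Let $B$ be a simple factor of $A_\kbar$, of multiplicity $r$, and let $F$ and $t_B$ be the center and the Schur index of $\End^0(B)$. The maximal subfields of $\End^0(B)$ have degree $t_B[F:\Q]$, so the hypothesis on $A$ gives $t_B[F:\Q]\le2\dim(B)/n$. The field $E$ embeds in the factor $\M_r(\End^0(B))$ of $\cX$, which has degree $rt_B$. There it generates with $F$ a commutative semisimple algebra $EF$. Hence
\[
\frac{2\dim(A)}{n}=[E:\Q]\le\dim_\Q EF\le rt_B[F:\Q]\le\frac{2r\dim(B)}{n}\le\frac{2\dim(A)}{n}.
\]
Equality holds throughout. Thus $A_\kbar\sim B^r$, and $E=EF$ is its own centralizer in $\cX$. It follows that $F\subseteq E\subseteq D$, whence $F\subseteq H$. It also follows that $E$ is a maximal subfield of $D$, whence $[E:H]=t_A$.
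\end{proof}

\begin{lemma}\label{lem:alpha}
For every $s\in G_k$ there is $\alpha(s)\in H^\times$, unique up to $F^\times$, such that
\begin{equation}\label{eq:alpha}
{}^s\varphi=\alpha(s)\,\varphi\,\alpha(s)^{-1}\qquad\text{for all }\varphi\in\cX .
\end{equation}
\end{lemma}

\begin{proof}
Since $s$ fixes $F$, the Skolem--Noether theorem provides $\alpha(s)\in\cX^\times$, unique up to $F^\times$, satisfying \eqref{eq:alpha}. Since $s$ fixes $D$, this element commutes with $D$, and in particular with $E$. So it lies in $E\subseteq D$, and therefore in the center of $D$.
\end{proof}

\section{The Rosati involution and the nebentype}\label{sec:rosati}

Assume henceforth that $F$ is totally real, and let $d=rt_B$ be the degree of $\cX$. Fix a polarization of $A$ over $k$. We recall from \cite[\S20 and \S21, Thm.~1]{Mum74} that it defines a non-degenerate alternating pairing $\langle\,,\rangle$ on $V_\ell(A)$ and a Rosati involution $\varphi\mapsto\varphi'$ of $\cX$, independent of $\ell$, such that
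\[
\langle sx,sy\rangle=\chi_\ell(s)\langle x,y\rangle,\qquad
\langle\varphi x,y\rangle=\langle x,\varphi'y\rangle,\qquad
\Tr_{F/\Q}\Trd(\varphi\varphi')>0\ \text{ for }\varphi\neq0 .
\]
The involution preserves $D$, because the polarization is defined over $k$. Hence it preserves the centers $H$ and $F$. It is the identity on $F$: a nonzero $a\in F$ with $a'=-a$ would satisfy $\Tr_{F/\Q}(a^2)<0$.

\begin{definition}
The \emph{nebentype} of $A$ is the map $\varepsilon(s)=\alpha(s)/\alpha(s)'\in H^\times$.
\end{definition}

By Lemma~\ref{lem:alpha}, $\alpha$ is a homomorphism $\Gal(K/k)\to H^\times/F^\times$, and $a\mapsto a/a'$ is a homomorphism $H^\times/F^\times\to H^\times$. So $\varepsilon$ is a well-defined character of $\Gal(K/k)$.

Put $\eta=1$ if $B$ is of type $\I$ or $\II$, and $\eta=-1$ if $B$ is of type $\III$. By the definition of these types, for any embedding $F\hookrightarrow\R$ the algebra $\cX_\R=\cX\otimes_F\R$ is $\M_d(\R)$ if $\eta=1$, and $\M_{d/2}(\mathbb H)$ if $\eta=-1$. Here $\mathbb H$ denotes Hamilton's quaternions.

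\begin{lemma}\label{lem:sign}
Let $L/F$ be a field extension, and suppose given an isomorphism of $L$-algebras $\cX\otimes_FL\simeq\M_d(L)$. Extend the Rosati involution $L$-linearly. Then there is $b\in\GL_d(L)$ such that $b'=\eta b$ and $\varphi'=b\varphi^\top b^{-1}$ for all $\varphi\in\M_d(L)$.
\end{lemma}

\begin{proof}
By the Skolem--Noether theorem, applied to $\varphi\mapsto(\varphi^\top)'$, we have $\varphi'=b\varphi^\top b^{-1}$ for some $b$. As $\varphi''=\varphi$, the matrix $b^\top b^{-1}$ is scalar, so $b^\top=\delta b$ with $\delta=\pm1$. Then $b'=\delta b$, and we must show that $\delta=\eta$. We do so by computing in two ways the $F$-dimension $N$ of $\{\varphi\in\cX:\varphi'=\varphi\}$.

Over $L$, the condition $\varphi'=\varphi$ reads $(\varphi b)^\top=\delta\,\varphi b$. Hence $N=d(d+\delta)/2$.

The algebra $\cX_\R$ is a factor of $\cX\otimes_\Q\R$, so $\Trd(\varphi\varphi')>0$ for $0\ne\varphi\in\cX_\R$. Thus the quadratic form $\Trd(\varphi^2)$ is positive definite where $\varphi'=\varphi$ and negative definite where $\varphi'=-\varphi$, and $N$ is its index of positivity. The same reasoning applies to the transpose on $\M_d(\R)$ and to the conjugate transpose on $\M_{d/2}(\mathbb H)$. So $N$ is the dimension of the space of real symmetric $d\times d$ matrices if $\eta=1$, and of quaternionic hermitian $\frac d2\times\frac d2$ matrices if $\eta=-1$. In both cases $N=d(d+\eta)/2$.
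\end{proof}

\section{$\lambda$-adic representations}\label{sec:lambda}

Fix $\lambda\in\Sigma_A$ above $\ell$. Put $L=H_\lambda$, and let $\iota\colon H\to L$ be the inclusion. We extend the action of $G_k$, the Weil pairing and the Rosati involution $L$-linearly.

The algebra $F\otimes_\Q L$ is a product of fields, and $\iota$ singles out a factor equal to $L$. The idempotent of this factor is central, fixed by $G_k$ and self-adjoint. It therefore cuts out of $V_\ell(A)\otimes_{\Q_\ell}L$ a $G_k$-stable subspace $V$ on which $\langle\,,\rangle$ is non-degenerate. The central simple $L$-algebra $\cX_L=\cX\otimes_FL$ acts on $V$. The relation \eqref{eq:alpha} holds on $\cX_L$ by linearity, and the $G_k$-invariants of $\cX_L$ are $D_L=D\otimes_FL$.

In the same way, $\iota$ singles out a factor $L$ of the center $H\otimes_FL$ of $D_L$. The corresponding summand of $V$ is $V_\lambda(A)$. The corresponding factor of $D_L$ is $D\otimes_HL$, which is isomorphic to $\M_{t_A}(L)$ because $\lambda\in\Sigma_A$. Let $p\in D_L$ be the first diagonal matrix unit of this factor. By construction,
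\begin{equation}\label{eq:p}
pD_Lp=Lp\qquad\text{and}\qquad ap=pa=\iota(a)p\quad\text{for all }a\in H .
\end{equation}
We define $W_\lambda(A)=pV$, and denote by $\varrho_\lambda$ the action of $G_k$ on it. Together with \eqref{eq:Vlambda}, the next proposition proves part i) of the Main Theorem.

\begin{proposition}
We have $V_\lambda(A)\simeq W_\lambda(A)^{\oplus t_A}$ as $L[G_k]$-modules, and $W_\lambda(A)$ is absolutely irreducible of dimension $n$.
\end{proposition}

\begin{proof}
The matrix units of $\M_{t_A}(L)$ commute with $G_k$ and give the isomorphism. The module $V_\ell(A)\simeq H_1(A(\C),\Q)\otimes\Q_\ell$ is free over $H\otimes\Q_\ell$, of rank $nt_A$ by Lemma~\ref{lem:maximal}. Hence $\dim_LW_\lambda(A)=n$.

By Faltings \cite[Satz 3 and Satz 4]{Fal83}, the $\Q_\ell[G_k]$-module $V_\ell(A)$ is semisimple with endomorphism algebra $D\otimes\Q_\ell$. So $W_\lambda(A)$ is semisimple with endomorphism algebra $pD_Lp=Lp$, and is therefore absolutely irreducible.
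\end{proof}

\begin{lemma}\label{lem:rankone}
There is an isomorphism of $L$-algebras $\cX_L\simeq\M_d(L)$ under which $p$ becomes $\operatorname{diag}(1,0,\dots,0)$.
\end{lemma}

\begin{proof}
By \eqref{eq:p}, an element $z\in p\cX_Lp$ satisfies $az=\iota(a)z=za$ for all $a\in H$. In particular it commutes with every $\alpha(s)$, so it is fixed by $G_k$ and lies in $D_L$. Hence $p\cX_Lp=pD_Lp=Lp$.

By Wedderburn's theorem, $\cX_L=\End_\Delta(U)$ for a vector space $U$ over a central division $L$-algebra $\Delta$. Since $\End_\Delta(pU)=p\cX_Lp$ has dimension one, $\Delta=L$ and $pU$ is a line. Now take a basis of $U$ adapted to $U=pU\oplus(1-p)U$.
\end{proof}

\section{Symplectic and orthogonal representations}\label{sec:pairing}

Identify $\cX_L$ with $\M_d(L)$ as in Lemma~\ref{lem:rankone}, and let $b\in\cX_L^\times$ be given by Lemma~\ref{lem:sign}. Since $p^\top=p$, we have
\begin{equation}\label{eq:b}
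p'=bpb^{-1}\qquad\text{and}\qquad b'=\eta b .
\end{equation}
Parts ii) and iii) of the Main Theorem are contained in the following statement.

\begin{theorem}
The $L$-bilinear form $\psi_\lambda(x,y)=\langle x,by\rangle$ on $W_\lambda(A)$ is non-degenerate, and for all $x,y\in W_\lambda(A)$ and $s\in G_k$ it satisfies
\[
\psi_\lambda(y,x)=-\eta\,\psi_\lambda(x,y),\qquad
\psi_\lambda(sx,sy)=\iota(\varepsilon(s))\,\chi_\ell(s)\,\psi_\lambda(x,y).
\]
\end{theorem}

\begin{proof}
For $x\in W_\lambda(A)$ and $v\in V$, the first identity in \eqref{eq:b} gives
\[
\langle x,v\rangle=\langle px,v\rangle=\langle x,p'v\rangle=\psi_\lambda(x,pb^{-1}v).
\]
As $\langle\,,\rangle$ is non-degenerate on $V$, so is $\psi_\lambda$ on $W_\lambda(A)$. The second identity gives
\[
\psi_\lambda(y,x)=\langle y,bx\rangle=-\langle bx,y\rangle=-\langle x,b'y\rangle=-\eta\,\psi_\lambda(x,y).
\]
Finally, put $a=\alpha(s)$. By \eqref{eq:alpha} we have ${}^s(a^{-1}ba)=b$, that is, $b\circ s=s\circ a^{-1}ba$ on $V$. The elements $a,a'\in H$ act on $W_\lambda(A)$ as the scalars $\iota(a),\iota(a')$, so
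\begin{align*}
\psi_\lambda(sx,sy)&=\langle sx,\,s(a^{-1}bay)\rangle
=\chi_\ell(s)\,\langle (a')^{-1}x,\,bay\rangle\\
&=\chi_\ell(s)\,\iota(a/a')\,\psi_\lambda(x,y).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The Rosati involution acts on $H$ by complex conjugation, so $\varepsilon(s)=\alpha(s)/\overline{\alpha(s)}$ agrees with the nebentype of \cite{FFG24}. Part i) determines $W_\lambda(A)$ up to isomorphism, and Schur's lemma determines $\psi_\lambda$ up to a scalar. The objects constructed here are therefore those of \cite{FFG24}. When $K=k$, the character $\varepsilon$ is trivial, and we recover the pairings of \cite{Chi90,BGK06,BGK10} on rational Tate modules.
\end{remark}

\begin{example}
Let $A/\Q$ be the Jacobian of $y^2=x(x^4-1)(x^4+x^2+1)$. By \cite[Thm.~4.1.1]{CFLV23} and \cite[\S3]{FFG24}, the algebra $\cX$ is the quaternion algebra over $\Q$ of discriminant $2$, and both $D$ and $K$ are isomorphic to $\Q(i)$. So $A$ is genuinely of $\GL_4$-type and $B$ is of type $\III$. The prime $\lambda=(1+i)$ belongs to $\Sigma_A$, but it lies above a prime where $\cX$ ramifies, so the Main Theorem of \cite{FFG24} leaves the sign of $\psi_\lambda$ open. By part iii), $\psi_\lambda$ is symmetric, and $\varrho_\lambda$ takes values in its group of similitudes $\GO_4(\Q_2(i))$.
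\end{example}

\end{document}
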